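\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\Mb}{\overline{M}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\Cf}{\mathsf{C}_{\rm f}}
\newcommand{\nrm}{\|\cdot\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
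\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}

\title{Analytic torsion for bundles of bounded curvature\\ on surfaces with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Consider a punctured Riemann surface with a metric of Poincar\'e type, and a holomorphic Hermitian vector bundle on it whose curvature is bounded with all its covariant derivatives. We show that the spectral zeta function becomes regular at the origin once an explicit one-dimensional integral is subtracted for each cusp. This gives a necessary and sufficient condition for the analytic torsion to exist, and the condition can fail. We compare the resulting Quillen norm with the Quillen norm of smooth metrics, with all constants evaluated, and we deduce an anomaly formula. This extends the compact perturbation theorem and the anomaly formula of Finski to arbitrary parabolic weights, to Hodge bundles and to automorphic forms of every real weight. We assume neither a model behaviour at the cusps nor a spectral gap.

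\tableofcontents

\section{Introduction}

Fix a connected compact Riemann surface $\Mb$ and a finite set $D\subset\Mb$, and put $M=\Mb\setminus D$. Near each $P\in D$ we choose a holomorphic coordinate and write it as $z=e^{ix-y}$, so that the Poincar\'e metric is $y^{-2}(dx^2+dy^2)$. Let $g$ be a conformal metric on $M$, and let $(E,h)$ be a holomorphic Hermitian vector bundle of rank $N$ over $M$.

Finski \cite{F1} constructed a Quillen norm under two assumptions: $g$ equals the Poincar\'e metric near $D$, and $E=\xi\otimes K(D)^n$ with $n\le0$, where $K$ is the canonical bundle and the metric of $\xi$ is smooth on $\Mb$. His compact perturbation theorem compares this norm with the Quillen norm of smooth metrics, relative to a second surface, and his anomaly formula describes its dependence on $g$ and $h$. In \cite{F2} he removed the second surface by computing the universal constant.

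Riemann--Roch isometries for the hyperbolic metric were obtained by Freixas i Montplet and von Pippich \cite{FP} for the trivial bundle, with elliptic points allowed, and by Dutour \cite{Du} for flat unitary bundles on modular curves. Curvature formulas for flat parabolic bundles are proved in \cite{TZ,AR}. For the trivial bundle, Polyakov formulas with decaying conformal factors are due to Aldana \cite{Al} and to Albin, Aldana and Rochon \cite{AAR}; the latter allow factors which are constant up to $O(y^{-2})$.

All these results prescribe the behaviour of the metrics at the cusps. We only ask for bounds.

\begin{defn}
The pair $(g,h)$ is \emph{admissible} if, near each $P\in D$, we have $g=e^{2\phi}y^{-2}(dx^2+dy^2)$, and both $\phi$ and the curvature of $h$ are bounded with all their covariant derivatives with respect to the Poincar\'e metric.
\end{defn}

The class is stable under sums, tensor products and duals. It contains $\xi\otimes K(D)^n$ for all $n\in\Z$, all flat unitary bundles, and the bundles of automorphic forms of any real weight with unitary multipliers. It also contains the Hodge bundles of polarized variations of Hodge structure, by the Schwarz lemma for period maps \cite{GS} and Cauchy's estimates.

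Call a function of $y$ a \emph{symbol} if all its derivatives $(y\partial_y)^k$, $k\ge0$, are bounded. Call a function of $(x,y)$ \emph{negligible} if it is $O(y^{-k})$ for every $k$, together with all its derivatives. In Appendix \ref{app} we show that an admissible pair has a \emph{normal form} at each cusp: in a suitable holomorphic frame,
\begin{equation}\label{nf}
g=(1+\epsilon)f(y)^2(dx^2+dy^2),\qquad |u|_h=\big|(1+\psi)\,e^{-\alpha y}G(y)\,u\big|.
\end{equation}
Here $\alpha$ is a diagonal matrix with entries in $[0,1[$, the \emph{parabolic weights}. The invertible matrix $G$ commutes with $\alpha$, the functions $\ln(yf)$ and $yG'G^{-1}$ are symbols, and $\epsilon,\psi$ are negligible. The frames extend $E$ to $\Mb$.

We fix normal forms, valid for $y\ge Y-2$, where $Y\geq 3$. For a weight $a$ at $P$, let $N_a$ be its multiplicity and $G_a$ the corresponding block of $G$. With $B_1(a)=a-\frac12$ and $B_2(a)=a^2-a+\frac16$, put
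\begin{equation}
\ell_a(y)=\ln\det(fG_a^*G_a),\qquad
\Lambda_P(y)=\sum_a\big(N_aB_2(a)\,y-B_1(a)\,\ell_a(y)\big).
\end{equation}

We normalize the $L^2$-norms of sections and of $(0,1)$-forms so that
\[
\|u\|^2=\frac1{2\pi}\int|u|_h^2\,dv_g,\qquad
\|\dbar u\|^2=\frac1{2\pi}\int|(\partial_x+i\partial_y)u|_h^2\,dx\,dy
\]
in any holomorphic coordinate $x+iy$. Put $\Box=\dbar^*\dbar$ and $\Box_1=\dbar\,\dbar^*$. On functions, $\Box$ is the Laplace--Beltrami operator.

We regularize the heat trace as M\"uller does \cite{Mu}, by subtracting the Dirichlet problem for the constant terms in the cusps. Put $V_P=\ker\alpha$ and $V=\bigoplus_PV_P$. Consider $V_P$-valued functions on $[Y,\infty[$ with squared norm $\int f^2|Gv|^2dy$. Let $L$ be the direct sum over $P$ of the operators defined by the form $\int|Gv'|^2dy$ with the condition $v(Y)=0$. With $M_R=M\setminus\bigcup_P\{y>R\}$, set
\begin{equation}\label{theta}
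\begin{aligned}
\vartheta(t)&=\lim_{R\to\infty}\Big(\Tr\big[1_{M_R}e^{-t\Box}\big]-\Tr\big[1_{y\le R}\,e^{-tL}\big]\Big),\\
\zeta(s)&=\frac1{\Gamma(s)}\int_0^1\vartheta(t)\,t^{s-1}dt,\qquad\Re s\gg0.
\end{aligned}
\end{equation}
We call a function \emph{regular at $0$} if it extends meromorphically to some half-plane $\Re s>-\delta$, $\delta>0$, with no pole at $0$. If $\zeta$ is regular at $0$, we define for $\mu>0$
\begin{equation}\label{Tmu}
\ln T_\mu=-\zeta'(0)-\int_1^\infty e^{-\mu^2t}\vartheta(t)\frac{dt}t-2\dim\ker\Box\cdot\ln\mu.
\end{equation}
When $\vartheta(t)-\dim\ker\Box$ decays exponentially, $T_\mu$ converges as $\mu\to0$ to the usual analytic torsion. The parameter $\mu$ is there for the case in which the continuous spectrum reaches $0$.

Next we define an $L^2$-norm on $\lambda(E)=(\det H^0(\Mb,E))^{-1}\otimes\det H^1(\Mb,E)$. For $\mu\ge0$, let $\n_\mu$ be the Hermitian form on $V$ given on each $V_P$ by
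\[
\n_\mu(v_0)=\inf\Big\{\int_Y^\infty\big(|Gv'|^2+\mu^2f^2|Gv|^2\big)dy\ :\ v\in C_c^\infty([Y,\infty[,V_P),\ v(Y)=v_0\Big\}.
\]
Let $V_1\subset V$ consist of the constants $v$ with $\int_Y^\infty f^2|Gv|^2dy<\infty$, and let $V_2=\ker\n_0\supset V_1$. Let $E_j\subset E$ be the sheaf of sections whose value at $D$ has its $V$-component in $V_j$. By Lemma \ref{coh}, the square-integrable holomorphic sections form $H^0(E_1)$, and the square-integrable holomorphic $E^*$-valued $1$-forms form $H^0(K\otimes E_2^*)$. The norm of such a form $\omega$ is that of the functional $\sigma\mapsto\frac1{2\pi}\int\omega\wedge\sigma$.

Put $\mathcal R=H^0(E_2)/H^0(E_1)\subset V/V_1$. Serre duality and the sequence $0\to E_2\to E\to V/V_2\to0$ give
\begin{equation}\label{iso}
\lambda(E)^{-1}\simeq\det H^0(E_1)\otimes\det H^0(K\otimes E_2^*)\otimes\det(V/V_2)\otimes\det\mathcal R .
\end{equation}
We use the $L^2$-norms on the first two factors, $\n_0$ on the third, and the quotient form of $\n_\mu$ on the last. This defines a norm $\nrm_\mu$ on $\lambda(E)$. It does not depend on $\mu$ when $V_1=V_2$. For example, if $N=1$, $\alpha=0$, $f=1/y$ and $G=y^k$, then $V_1=V_2$ unless $k=1/2$, the case of modular forms of weight one. The \emph{Quillen norm} is
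\begin{equation}\label{Q}
\nrm_Q(g,h)=\lim_{\mu\to0}T_\mu^{1/2}\,\nrm_\mu .
\end{equation}

It turns out that $\zeta$ need not be regular at $0$. To describe the obstruction, let $Z_a(s)=\sum|\lambda|^{-s}$ and $\eta_a(s)=\sum\operatorname{sgn}(\lambda)|\lambda|^{-s}$, where $\lambda$ runs over $(a+\Z)\setminus\{0\}$. For $\Re s>1$ define $\zeta_D=\sum_P\zeta_P$ by
\begin{multline}\label{zP}
\zeta_P(s)=\frac1{2\sqrt\pi\,\Gamma(s)}\sum_a\Big(N_a\Gamma(s-\tfrac12)Z_a(2s-1)\int_Y^\infty f^{2s}dy\\
+\Gamma(s+\tfrac12)\,\eta_a(2s)\int_Y^\infty f^{2s}d\ell_a\Big).
\end{multline}
The \emph{reduced Quillen norm} $\nrm_Q^{\rm red}$ is defined by (\ref{Tmu}) and (\ref{Q}) with $\zeta-\zeta_D$ in place of $\zeta$.

We recall the anomaly formula for smooth metrics. Let $\tilde g=e^{2\phi}g$ and $\tilde h=h(e^S\cdot,\cdot)$. Let $\mathsf k$ be the Gaussian curvature of $g$, and write the curvature $R^E$ of $h$ as $iR^E=\mathsf F\,dv_g$. Put
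\begin{multline}\label{Lag}
\cL(g,h;\tilde g,\tilde h)=\Big[\frac N6|d\phi|^2+\frac12\langle d\phi,d\tr S\rangle
+\frac12\int_0^1(1-\tau)\big|e^{\tau S/2}(\dbar S)e^{-\tau S/2}\big|^2d\tau\\
+\tr\Big(\phi\big(\tfrac{\mathsf k}3+\mathsf F\big)+S\big(\tfrac{\mathsf k}2+\mathsf F\big)\Big)\Big]\frac{dv_g}{2\pi},
\end{multline}
with $(0,1)$-forms normalized as above. If both pairs are smooth on $\Mb$, the theorem of Bismut, Gillet and Soul\'e \cite[Theorem 1.23]{BGS} reads
\begin{equation}\label{BGS}
2\ln\big(\nrm_Q(\tilde g,\tilde h)/\nrm_Q(g,h)\big)=-\int_{\Mb}\cL(g,h;\tilde g,\tilde h).
\end{equation}
Here the Bott--Chern forms have been integrated by parts as in Donaldson \cite{Do}; see (\ref{coef}).

Let $(g_0,h_0)$ be smooth on $\Mb$, and equal near $D$ to $|dz|^2$ and to the standard metric in the frames of (\ref{nf}). The \emph{regularized action} of an admissible pair is
\begin{equation}\label{act}
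\cA(g,h)=\lim_{R\to\infty}\Big(\int_{M_R}\cL(g_0,h_0;g,h)-\sum_P\Big(\Lambda_P(R)-\frac N6\ln f(R)\Big)\Big).
\end{equation}
Actions of this kind for flat parabolic bundles appear in \cite{MT}. Finally, with $\zeta_{\rm R}$ the Riemann zeta function, put
\[
c_*=2\zeta_{\rm R}'(-1)+\tfrac16\ln2-\tfrac1{12}.
\]

\begin{mainthm}[Compact perturbation]\label{A}
Let $(g,h)$ be any admissible pair. The limits (\ref{theta}) and (\ref{act}) exist. The function $\zeta-\zeta_D$ extends meromorphically to $\Re s>-1/2$, with no pole at $0$. The limit defining $\nrm^{\rm red}_Q$ exists, and
\begin{equation}\label{eqA}
2\ln\frac{\nrm_Q^{\rm red}(g,h)}{\nrm_Q(g_0,h_0)}
=-\cA(g,h)+\sum_{P\in D}\Big(Nc_*-\frac{N_0}2\ln2-\Lambda_P(Y)\Big).
\end{equation}
Consequently $\zeta$ is regular at $0$ if and only if $\zeta_D$ is. In that case $\nrm_Q(g,h)$ exists, and it satisfies (\ref{eqA}) with $\zeta_D'(0)$ subtracted from the right-hand side.
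\end{mainthm}

\begin{rem}
a) The setting of \cite{F1,F2} is $\alpha=0$, $f=1/y$, $G=y^n$, $n\le0$. There the heat trace is regularized by that of the thrice-punctured sphere instead of by $L$, which changes the torsion by a constant for each cusp. This case of Theorem \ref{A} is therefore the compact perturbation theorem of \cite{F1,F2} in another normalization.

b) We use neither the Selberg trace formula nor a degeneration of the metric. Three tools are borrowed. Removing the constant terms in a cusp is the pseudo-Laplacian construction of Lax--Phillips and Colin de Verdi\`ere \cite{CdV}, also used in \cite{FP,Du}; its effect is a finite-dimensional case of the gluing formulas of \cite{BFK,Ca}. Rotating two copies of a collar into each other comes from gluing arguments for torsion and eta invariants \cite{Vi,Bu,BL}. Summing one-dimensional determinants is in the spirit of \cite{LV}. What makes these tools suffice here is that the rotation contributes a residue, which vanishes by Cauchy's theorem, and that the remainders in the sum vanish exactly.
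\end{rem}

The next statement allows every change of metrics that is bounded with its derivatives.

\begin{mainthm}[Anomaly formula]\label{B}
Let $(g,h)$ be admissible. Let $\tilde g=e^{2\phi}g$ and $\tilde h=h(e^S\cdot,\cdot)$, where $\phi$ and $S$ are bounded with all their covariant derivatives. Then $(\tilde g,\tilde h)$ has normal forms in the same frames and with the same weights. For these normal forms,
\[
2\ln\frac{\nrm^{\rm red}_Q(\tilde g,\tilde h)}{\nrm^{\rm red}_Q(g,h)}
=-\int_M\cL(g,h;\tilde g,\tilde h)+\sum_P\sum_aB_1(a)\big(\tilde\ell_a(Y)-\ell_a(Y)\big),
\]
and the integral converges absolutely.
\end{mainthm}

Our last theorem evaluates $\zeta'_D(0)$, and shows that Theorem \ref{A} would be false for general admissible pairs without the subtraction of $\zeta_D$.

\begin{mainthm}[Existence of the analytic torsion]\label{Cthm}
a) Suppose that at each cusp there are constants $\rho,\delta>0$ and $w,\kappa_a,\ell_a^\infty\in\R$ such that
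\begin{equation}\label{reg}
f=\frac\rho y\Big(1+\frac wy+O(y^{-1-\delta})\Big),\qquad
\ell_a=-2\kappa_a\ln y+\ell_a^\infty+O(y^{-\delta})\ \text{ for }a\ne0,\tfrac12 .
\end{equation}
Then $\zeta$ is regular at $0$, and
\begin{multline}\label{eqC}
2\ln\frac{\nrm_Q(g,h)}{\nrm_Q(g_0,h_0)}=-\cA(g,h)+\sum_P\bigg[Nc_*-\frac{N_0\ln2+\ell_0(Y)}2-w\sum_aN_aB_2(a)\\
+\sum_{a\ne0,1/2}\Big(B_1(a)\big(\ell_a^\infty-2\kappa_a\ln\tfrac\rho2\big)+\kappa_a\ln\frac{\Gamma(a)}{\Gamma(1-a)}\Big)\bigg].
\end{multline}
b) For each $a\in\,]0,1[\,\setminus\{\frac12\}$ there is an admissible line bundle of weight $a$, on a surface with one exact Poincar\'e cusp, for which the poles of $\zeta$ accumulate at $0$.
\end{mainthm}

\begin{rem}
a) If all weights are $0$ or $1/2$, condition (\ref{reg}) puts no restriction on $h$. For a line bundle with a frame of norm $|z|^ay^k$, we have $\kappa_a=\frac12-k$.

b) The Poincar\'e metric of the coordinate $e^wz$ has $f=1/(y-w)$. So for $\alpha=0$ the terms $-Nw/6$ and $-\ell_0(Y)/2$ account for the two boundary terms of \cite[Theorem B]{F1}: the Wolpert norm and the determinant of the metric of $\xi$ at $P$.

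c) We do not treat conical points or families of surfaces.
\end{rem}

The paper is organized as follows. Section 2 reduces the problem to an operator with discrete spectrum. Section 3 proves Theorem \ref{A}, and Section 4 proves Theorems \ref{B} and \ref{Cthm}. The appendix constructs the normal form.

\medskip
\noindent\textbf{Notation.} We omit the index $P$ from $\alpha,f,G,N_a,\ell_a$. We write $\Re X=(X+X^*)/2$ for a matrix $X$. For positive numbers or Hermitian forms, $\nu\sim\nu'$ means that the ratio tends uniformly to $1$. A pair is \emph{symmetric} if $\epsilon=\psi=0$ on the discs $U_P=\{y>Y-1\}\cup\{P\}$.

By \emph{locality} we mean the following standard consequence of finite propagation speed \cite{CGT}. Suppose that a self-adjoint operator $\mathcal D$ is a differential operator of Dirac type on an open set. Then, on compact subsets of that set, the kernels of $e^{-t\mathcal D^2}$ and $\mathcal De^{-t\mathcal D^2}$ have their usual expansions as $t\to0$ and are $O(t^\infty)$ off the diagonal. The constants depend only on the local data.

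\section{Spectral theory of admissible pairs}

In Section 2.1 we identify the square-integrable cohomology. In Section 2.2 we remove the negligible terms from (\ref{nf}). In Section 2.3 we remove the continuous spectrum.

\subsection{Square-integrable cohomology}

\begin{lem}\label{forms}
Let $\nu_R$, $R\to\infty$, be an increasing family of positive definite Hermitian forms on a finite-dimensional space. Let $W$ be the subspace on which it is bounded, $\nu$ its limit on $W$, and $W'$ a complement of $W$. Then $\nu_R\to\infty$ uniformly on the unit sphere of $W'$, and $\nu_R\sim\nu\oplus\nu_R|_{W'}$.
\end{lem}

\begin{proof}
The first claim is Dini's theorem. Let $v\in W$, $v'\in W'$ and $R'\le R$. The Cauchy--Schwarz inequality for $\nu_{R'}$ and for $\nu_R-\nu_{R'}$ gives
\[
|\nu_R(v,v')|\le\nu(v)^{1/2}\nu_{R'}(v')^{1/2}+(\nu-\nu_{R'})(v)^{1/2}\nu_R(v')^{1/2}.
\]
Divide by $\nu(v)^{1/2}\nu_R(v')^{1/2}$, let $R\to\infty$, and then let $R'\to\infty$.
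\end{proof}

\begin{lem}\label{coh}
a) As $\mu\downarrow0$, we have $\n_\mu\downarrow\n_0$ and $\mu^{-2}\n_\mu(v)\uparrow\int_Y^\infty f^2|Gv|^2dy\in[0,\infty]$.

b) A covector $\xi\in V^*$ annihilates $V_2$ if and only if $\int_Y^\infty|\xi G^{-1}|^2dy<\infty$. This integral is the form $\n_0^*$ on $(V/V_2)^*$ dual to $\n_0$.

c) We have $\ker\Box=H^0(E_1)$, and $\ker\Box_1$ is dual to $H^0(K\otimes E_2^*)$.
\end{lem}

\begin{proof}
a) The first limit is an exchange of two infima. The family $\mu^{-2}\n_\mu$ is clearly monotone. Test functions $\chi(y/R)v$, with $\chi$ a cut-off function and $R\to\infty$, bound it from above by the integral. If it stays bounded, almost minimizing functions converge locally uniformly to the constant $v$, and Fatou's lemma gives the opposite inequality.

b) By Cauchy--Schwarz, the minimum of $\int_Y^R|Gv'|^2dy$ with $v(Y)=v_0$ and $v(R)=0$ is the form dual to $\xi\mapsto\int_Y^R|\xi G^{-1}|^2dy$. These minima decrease to $\n_0$. Apply Lemma \ref{forms}.

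c) Since $g$ is complete, the minimal and maximal extensions of $\dbar$ agree. The kernels are therefore given by square-integrable holomorphic sections and $1$-forms. The matrices $G^{\pm1}$ grow at most polynomially in $y$. Hence a Laurent monomial $z^lv$, with $v$ of weight $a$, is square-integrable exactly when $l+a>0$, or when $l=a=0$ and $v\in V_1$. A form $z^l\xi\,dz/z$ is square-integrable exactly when $l-a>0$, or when $l=a=0$ and the integral in b) is finite.
\end{proof}

\subsection{Removing the negligible terms}

Cutting off $\epsilon$ and $\psi$ shows that every admissible pair can be written as $(\tilde g,\tilde h)=(e^{2\phi}g,h(e^S\cdot,\cdot))$, where $(g,h)$ is symmetric with the same $f$ and $G$, and $\phi,S$ are negligible. Here $S$ is written in the orthonormal frame $(e^{-\alpha y}G)^{-1}$.

\begin{prop}\label{negl}
In this situation, if the assertions of Theorem \ref{A} on $\vartheta$, on $\zeta-\zeta_D$ and on the existence of $\nrm_Q^{\rm red}$ hold for $(g,h)$, they hold for $(\tilde g,\tilde h)$. Moreover,
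\[
2\ln\big(\nrm^{\rm red}_Q(\tilde g,\tilde h)/\nrm^{\rm red}_Q(g,h)\big)=-\int_M\cL(g,h;\tilde g,\tilde h).
\]
\end{prop}

\begin{proof}
Consider the path $(e^{2\tau\phi}g,h(e^{\tau S}\cdot,\cdot))$, $\tau\in[0,1]$, and put $a_0=\phi+S/2$, $a_1=S/2$. Along the path, $\dbar$ is unitarily equivalent to $A_\tau=e^{\tau a_1}\dbar e^{-\tau a_0}$ on fixed Hilbert spaces. The operator $\Box_\tau=A_\tau^*A_\tau$ has derivative
\[
\dot\Box_\tau=2A_\tau^*a_1A_\tau-a_0\Box_\tau-\Box_\tau a_0 .
\]

After multiplying the metric by $j^2$, the bands $\{j\le y\le j+1\}$ have uniformly bounded geometry. So elliptic estimates hold on them with constants polynomial in $j$. Summing over $j$, we see that $Xe^{-t\Box_\tau}$ is of trace class for every differential operator $X$ with negligible coefficients, uniformly for $\tau\in[0,1]$ and $t\geq t_0>0$. The same holds for $A_\tau A_\tau^*$.

In Duhamel's formula for $\partial_\tau e^{-t\Box_\tau}$, one of the two heat operators has time at least $t/2$. The formula therefore holds in trace norm. It follows that $\tilde\vartheta$ exists and that
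\begin{equation}\label{var}
\tilde\vartheta(t)-\vartheta(t)=-2t\,\cS'(t),\qquad
\cS(t)=\int_0^1\Big(\Tr[a_0e^{-tA_\tau^*A_\tau}]-\Tr[a_1e^{-tA_\tau A_\tau^*}]\Big)d\tau .
\end{equation}

On the diagonal, each heat kernel differs from the first two terms of its local expansion by $O(y^4t)$. For $y^2t\le1$ this is locality for the rescaled metric. For $y^2t\ge1$ it holds because the diagonal decreases with $t$. Hence $\cS(t)=\cS_{-1}t^{-1}+\cS_0+O(t)$. The standard heat coefficients \cite{BGV} give
\begin{equation}\label{coef}
2\cS_0=\int_0^1\!\!\int_M\tr\Big(\phi\big(\tfrac{\mathsf k_\tau}3+\mathsf F_\tau\big)+S\big(\tfrac{\mathsf k_\tau}2+\mathsf F_\tau\big)\Big)\frac{dv_\tau}{2\pi}\,d\tau
=\int_M\cL(g,h;\tilde g,\tilde h).
\end{equation}
The second equality is an integration by parts, using $\partial_\tau(\mathsf k_\tau dv_\tau)=(d^*d\phi)\,dv_g$ and $\partial_\tau(\mathsf F_\tau dv_\tau)=i\dbar\partial_{h_\tau}S$.

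By (\ref{var}), $\tilde\zeta-\zeta$ extends to $\Re s>-1$ with no pole at $0$, and its derivative there is $2\cS_0-2\cS(1)$. As $t\to\infty$, the heat operators converge strongly to the projections $\Pi_\tau,\Pi_{1,\tau}$ onto their kernels. Thus
\[
\cS(\infty)=\int_0^1\big(\Tr[a_0\Pi_\tau]-\Tr[a_1\Pi_{1,\tau}]\big)d\tau ,
\]
and the change in $\ln T_\mu$ tends to $2\cS(\infty)-2\cS_0$ as $\mu\to0$. Differentiating the Gram determinants of fixed bases of $H^0(E_1)$ and $H^0(K\otimes E_2^*)$ shows that $2\ln\nrm_\mu$ changes by $-2\cS(\infty)$. The last two factors of (\ref{iso}) do not change.
\end{proof}

\subsection{Removing the continuous spectrum}

Let $(g,h)$ be symmetric. In a cusp put $dr=f\,dy$ and $p=1/f$. Multiply sections by $f^{1/2}e^{-\alpha y}G$ and coefficients of forms by $f^{-1/2}e^{-\alpha y}G$. On the Fourier mode $e^{ilx}$ in the block of weight $a$, this identifies $\dbar$ unitarily with the operator
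\begin{equation}\label{mode}
A_\lambda=\partial_r+\lambda p+b,\qquad\lambda=l+a,\qquad b=-\partial_r(f^{1/2}G_a)\,(f^{1/2}G_a)^{-1},
\end{equation}
on $L^2(dr)$. The functions $b$ and $q=\partial_r\ln p$ are bounded with all their $r$-derivatives. The function $p$ is comparable to $y$ and grows exponentially in $r$.

The modes with $\lambda=0$ over $y>Y$ form the Hilbert space of $L$. We delete them from both sections and forms. Let $A_Y$ be the operator $\dbar$ on what remains, with no boundary condition on the mode $\lambda=0$ at $y=Y$. Its adjoint has the Dirichlet condition there. Let $\gamma:\operatorname{Dom}A_Y\to V$ be the boundary value of this mode in the holomorphic frame. We mark objects attached to $A_Y$ by the index $Y$; thus $\Box_Y=A_Y^*A_Y$ and $\vartheta_Y(t)=\Tr e^{-t\Box_Y}$.

For compactly supported $v$, integration by parts gives
\[
\|A_\lambda v\|^2+C\|v\|^2\ge\tfrac14\big(\|\partial_rv\|^2+\lambda^2\|pv\|^2\big),
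\]
and likewise for $A_\lambda^*$. By a partition of unity and the min-max principle, $A_Y^*A_Y$ and $A_YA_Y^*$ have discrete spectrum with polynomially bounded counting functions.

Put $\Omega=\{Y-1<y<Y-\frac12\}\subset U_P$. The admissible local solutions of $A_Yu=0$ are the modes with $\lambda\geq0$, and those of $A_Y^*\sigma=0$ are the modes with $\lambda<0$. Hence:
\begin{quote}
(H) The restrictions to $\Omega$ of the solutions of $A_Yu=0$ over $U_P$ are exactly the restrictions of the holomorphic sections of $E$ over the whole disc. The solutions of $A_Y^*\sigma=0$ correspond in the same way to the holomorphic sections of $K\otimes E^*$.
\end{quote}
So $\ker A_Y=H^0(E)$, and $\ker A_Y^*$ is dual to $H^0(K\otimes E^*)$. This gives an $L^2$-norm $\nrm_{L^2,Y}$ on $\lambda(E)$. If $\zeta_Y-\zeta_D$ is regular at $0$, we also get a reduced Quillen norm $\nrm^{\rm red}_{Q,Y}$.

\begin{prop}\label{krein}
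The limit (\ref{theta}) exists. The function $\vartheta-\vartheta_Y$ is bounded, and it is $O(t^{1/2})$ as $t\to0$. If $\zeta_Y-\zeta_D$ is regular at $0$, then $\nrm^{\rm red}_Q$ exists and equals $2^{-(\dim V)/2}\nrm^{\rm red}_{Q,Y}$.
\end{prop}

\begin{proof}
\textbf{Step 1: a finite-dimensional determinant.}
Imposing $\gamma u=0$ on the form domain of $\Box$, or on that of $\Box_Y\oplus L$, gives the same operator $\Box^{\rm Dir}$. For either of the two operators, let $\mathcal P_\mu v$ be the element of the form domain with boundary value $v$ that is orthogonal to $\ker\gamma$ for the form $\|\dbar u\|^2+\mu^2\|u\|^2$. Let $\mathcal N_\mu$ be the induced form on $V$. It equals $\m_\mu$ for $\Box_Y\oplus L$ and $\m_\mu+\n_\mu$ for $\Box$, where
\[
\m_\mu^{-1}=\gamma(\Box_Y+\mu^2)^{-1}\gamma^* .
\]
The resolvent at $-\mu^2$ differs from that of $\Box^{\rm Dir}$ by $\mathcal P_\mu\mathcal N_\mu^{-1}\mathcal P_{\bar\mu}^*$, and $d\mathcal N_\mu/d(\mu^2)=\mathcal P_{\bar\mu}^*\mathcal P_\mu$. Thus the resolvents of $\Box$ and $\Box_Y\oplus L$ differ by an operator of rank at most $2\dim V$, with trace $F'(\mu^2)$, where
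\[
F(\mu^2)=\ln\det(1+\m_\mu^{-1}\n_\mu)-\dim V\cdot\ln2 .
\]

Let $|\arg\mu|\le3\pi/8$ and $|\mu|\to\infty$. Work in the gauge (\ref{mode}), with $r=0$ at $y=Y$. On either side of $r=0$, a cut-off of $e^{-\mu|r|}v$ solves the equation for $\mathcal P_\mu v$ with an error of norm $O(|\mu|^{1/2})$. Pairing it with the analogous function for $\bar\mu$ and $v'$ gives $\mu\langle v,v'\rangle+O(1)$. The correction is $O(|\mu|^{-1})$, since $\|(\Box^{\rm Dir}+\mu^2)^{-1}\|=O(|\mu|^{-2})$. Hence $\m_\mu$ and $\n_\mu$ are both $\mu+O(1)$, and $F(\mu^2)=O(|\mu|^{-1})$.

Write the heat operators as integrals of the resolvents over the rays $\arg\mu^2=\pm3\pi/4$, joined by an arc of radius $1/t$. Their difference is then bounded in trace norm. Its trace is $\vartheta-\vartheta_Y$, which is $O(t^{1/2})$ after one integration by parts. Moreover,
\[
-\int_0^\infty e^{-\mu^2t}(\vartheta-\vartheta_Y)\frac{dt}t=F(\mu^2),
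\]
because both sides have the same derivative and vanish at infinity.

Put $\cH=H^0(E)$ and $\cH_j=H^0(E_j)$. By (\ref{Tmu}), it remains to prove that, as $\mu\to0$,
\begin{equation}\label{goal}
\mu^{2\dim\cH-2\dim\cH_1}\det(1+\m_\mu^{-1}\n_\mu)\,\nrm_\mu^2\longrightarrow\nrm^2_{L^2,Y}.
\end{equation}

\textbf{Step 2: the limit $\mu\to0$.}
Let $A_Y^+$ be the generalized inverse of $A_Y$, and let $\mathcal G=(\ker\gamma A_Y^+)^\perp$, a finite-dimensional space. On $\cH^\perp$ we may replace $(\Box_Y+\mu^2)^{-1}$ by $\Box_Y^{-1}$; this changes the determinant by a factor $1+O(\mu^2)$. The identity $\det(1+XX^*)=\det(1+X^*X)$ now gives
\[
\mu^{2\dim\cH}\det(1+\m_\mu^{-1}\n_\mu)\sim\det\mathfrak q_\mu,
\]
where $\mathfrak q_\mu$ is the form on $\cH\oplus\mathcal G$ defined by
\[
\mathfrak q_\mu(u,\sigma)=\mu^2\|u\|_Y^2+\|\sigma\|_Y^2+\n_\mu(\gamma u+\gamma A_Y^+\sigma).
\]
Determinants on subspaces and quotients of $\cH\oplus\mathcal G$ are taken with respect to $\nrm_Y$.

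We have $\mathfrak q_\mu\downarrow\mathfrak q_0$ and $\ker\mathfrak q_0=\cH_2$. The quotient form of $\mathfrak q_\mu$ modulo $\cH_2$ lies between $\mathfrak q_0$ and the restriction of $\mathfrak q_\mu$ to a complement, so it converges to $\mathfrak q_0$. Therefore
\begin{equation}\label{split}
\det\mathfrak q_\mu\sim\det(\mathfrak q_\mu|\cH_2)\,\det(\n_0|\cH/\cH_2)\,\det(1+\mathcal C\mathcal C^*).
\end{equation}
Here $\mathcal C:\mathcal G\to W=V/(V_2+\gamma\cH)$ is induced by $\gamma A_Y^+$, and $W$ carries the quotient form of $\n_0$.

By Lemma \ref{coh}a), the family $\mu^{-2}\mathfrak q_\mu|\cH_2$ increases and is bounded exactly on $\cH_1$. Its limit there is the full $L^2$-form. Apply Lemma \ref{forms} to this family and to $\mu^{-2}\n_\mu$. With $\overline\n_\mu$ the quotient form on $V/V_1$, we get
\begin{equation}\label{split2}
\det(\mathfrak q_\mu|\cH_2)\sim\mu^{2\dim\cH_1}\det(\nrm^2|\cH_1)\,\det(\overline\n_\mu|\mathcal R).
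\end{equation}

Finally, the residue identifies $H^0(K\otimes E_2^*)/H^0(K\otimes E^*)$ with $W^*$. If $\omega$ has residue $\xi$, then $\|\omega\|^2=\|\omega\|_Y^2+\n_0^*(\xi)$ by Lemma \ref{coh}b). By Stokes' formula, the functional defined by $\omega$ sends $A_Yu$ to $\xi(\gamma u)$, up to a constant of modulus one. Its restriction to $\ker A_Y^*$ can be changed at will by adding elements of $H^0(K\otimes E^*)$. The quotient $L^2$-form on $W^*$ is thus $\n_0^*(\xi)+\|\mathcal C^*\xi\|^2$. Its determinant relative to $\n_0^*$ is $\det(1+\mathcal C\mathcal C^*)$. Comparing (\ref{split}) and (\ref{split2}) with (\ref{iso}) gives (\ref{goal}).
\end{proof}

\section{Compact perturbation: a proof of Theorem \ref{A}}

In Section 3.1 we study the action. In Section 3.2 we show that the effect of replacing a cusp by a smooth disc does not depend on the rest of the surface. We compute this effect on a sphere in Section 3.3, and we conclude in Section 3.4.

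\subsection{The regularized action}

In a cusp put $\varphi=\ln f$ and $\beta=-\Re(G'G^{-1})-\varphi'/2$, where primes denote $\partial_y$. The block of $\beta$ of weight $a$ has trace $-\ell_a'/2$. Hence
\begin{equation}\label{dens}
\tr\Big[\big(\alpha-\tfrac12+\beta\big)^2-\tfrac1{12}(1+\varphi')^2\Big]
=\Big(\Lambda_P-\frac N6\varphi\Big)'+\tr\Big[\beta^2-\tfrac1{12}\varphi'^2\Big].
\end{equation}

\begin{lem}\label{action}
a) Where $(g_0,h_0)$ is standard, $\cL(g_0,h_0;g,h)$ equals (\ref{dens}) times $dx\,dy/2\pi$, up to an error $O(y^{-\infty})$ which vanishes for symmetric pairs. In particular the limit (\ref{act}) exists.

b) Under the assumptions of Theorem \ref{B}, $(\tilde g,\tilde h)$ has normal forms in the same frames and with the same weights, and
\[
\cA(\tilde g,\tilde h)-\cA(g,h)=\int_M\cL(g,h;\tilde g,\tilde h).
\]
\end{lem}

\begin{proof}
a) Write $h=e^S=\mathbf G^*\mathbf G$ with $\mathbf G=(1+\psi)e^{-\alpha y}G$. The third term of (\ref{Lag}) is $\mathcal E(S_x+iS_y)\,dx\,dy/2\pi$, where
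\[
\mathcal E(X)=\frac12\int_0^1(1-\tau)|e^{\tau S/2}Xe^{-\tau S/2}|^2d\tau
\]
is a positive Hermitian form. Let a dot denote $\partial_x$ or $\partial_y$. Diagonalize $S$, with eigenvalues $s_j$. Since $\dot S$ is Hermitian,
\[
\mathcal E(\dot S)=\sum_{j,k}\frac{\cosh(s_j-s_k)-1}{2(s_j-s_k)^2}|\dot S_{jk}|^2
=\frac14\tr(h^{-1}\dot h)^2=\tr\big(\Re(\dot{\mathbf G}\mathbf G^{-1})\big)^2 .
\]
So $\mathcal E(S_x)=O(y^{-\infty})$. By the triangle inequality, $\mathcal E(S_x+iS_y)=\tr X^2+O(y^{-\infty})$ with $X=\alpha-\Re(G'G^{-1})$. Up to negligible terms, $\phi=y+\varphi$ and $\partial_y\tr S=-2\tr X$. The density is therefore
\[
\tr\big[X^2-\phi'X+\phi'^2/6\big]=\tr\big[(X-\phi'/2)^2-\phi'^2/12\big],
\]
which is (\ref{dens}). The last term of (\ref{dens}) is $O(y^{-2})$, so (\ref{act}) converges at the rate $O(1/R)$.

b) In the orthonormal frame $\mathbf G^{-1}$, the Chern connection is $d+i\alpha\,dx$, plus $y^{-1}$ times symbols commuting with $\alpha$, plus negligible terms. So Lemma \ref{avg} applies to the given $\phi$ and $S$. Up to negligible terms, they are symbols $\phi_0$ and $S_0$ commuting with $\alpha$. This gives normal forms with $\tilde f=e^{\phi_0}f$ and $\tilde G=e^{S_0/2}G$.

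Suppose first that $\phi$ and $S$ have compact support. Replace both pairs by the same smooth metrics close to $D$. This changes neither side of the identity, which then follows from three applications of (\ref{BGS}).

In general, multiply $\phi$ and $S$ by $\chi(y/R)$, where $\chi$ is a cut-off function equal to $1$ on $[0,1]$. The resulting pairs agree with $(\tilde g,\tilde h)$ on $M_R$, and their normal forms satisfy bounds uniform in $R$. By a), their actions are $\cA(\tilde g,\tilde h)+O(1/R)$. The integrals of $\cL$ converge too, because the integrands are uniformly bounded and $g$ has finite volume.
\end{proof}

\subsection{Exchanging a cusp and a smooth disc}

By a \emph{cap} we mean the disc $U=\{y>Y-1\}\cup\{z=0\}$ with the trivial bundle and one of the following structures:
\begin{enumerate}
\item smooth metrics;
\item a symmetric cusp, truncated as in Section 2.3;
\item a symmetric cusp with weights in $]0,1]$, truncated in the same way, but with the Dirichlet condition for $\dbar$ on the modes $\lambda=0$.
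\end{enumerate}
All three kinds satisfy (H). A \emph{capped surface} is a connected compact Riemann surface with a holomorphic bundle and with metrics that are smooth outside finitely many caps. As in Section 2.3, it has a heat trace and an $L^2$-norm on the determinant of the cohomology.

Consider a formal linear combination of capped surfaces in which the underlying holomorphic bundles cancel. Let $\Theta(t)$ be the corresponding combination of heat traces. We write that the combination is $\equiv0$ if $\Theta(t)=O(t^\infty)$ as $t\to0$, and $\int_0^\infty\Theta(t)\,dt/t$ equals the corresponding combination of the quantities $2\ln\nrm_{L^2}$. In other words, the zeta functions cancel up to an entire function, and the Quillen norms cancel.

\begin{prop}\label{exch}
Let $\Cc,\Cc'$ be caps which coincide over $\Omega$. Let $X_1(\Cc)$ and $X_2(\Cc')$ be capped surfaces containing them, and let $X_1(\Cc')$ and $X_2(\Cc)$ be obtained by exchanging the two caps. Then
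\[
X_1(\Cc)+X_2(\Cc')\equiv X_1(\Cc')+X_2(\Cc).
\]
\end{prop}

\begin{proof}
Let $A$ be the $\dbar$-operator of $X_1(\Cc)\sqcup X_2(\Cc')$. Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act on the two copies of $\Omega$. Choose a smooth real function $\chi$ on $\Omega$ which is $0$ near $y=Y-1$ and $1$ near $y=Y-\frac12$. Put
\[
A_\theta=A+\theta\dot A,\qquad\dot A=(\dbar\chi)J,\qquad0\le\theta\le\pi/2 .
\]
This is a bounded perturbation of $A$, and it equals $e^{-\theta\chi J}Ae^{\theta\chi J}$ over $\Omega$. Consider the unitary map which is $e^{\pi\chi J/2}$ over $\Omega$, which exchanges the two inner discs with the signs of $J$, and which is the identity elsewhere. It carries $A_{\pi/2}$ to the operator of $X_1(\Cc')\sqcup X_2(\Cc)$.

Let $u$ be a global holomorphic section. Define $u_\theta$ to be $u$ outside the two caps and $e^{-\theta\chi J}u$ over $\Omega$. By (H) it extends uniquely over the inner discs to an element of $\ker A_\theta$, and every element of $\ker A_\theta$ arises in this way. The same construction applies to $\ker A_\theta^*$. At $\theta=\pi/2$ these are the canonical identifications with cohomology. Let $\Delta(\theta)$ be the product of the Gram determinants of the images of fixed bases in $\ker A_\theta$ and $\ker A^*_\theta$. The squared $L^2$-norm is proportional to $\Delta(\theta)^{-1}$.

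Duhamel's formula gives
\[
\partial_\theta\Tr e^{-tA_\theta^*A_\theta}=-2t\Re\Tr\big[\dot AA_\theta^*e^{-tA_\theta A_\theta^*}\big].
\]
Since $J$ is off-diagonal, only the part of the kernel from one copy of $\Omega$ to the other contributes. We mark this part by ``off''. By locality it is $O(t^\infty)$ on the support of $d\chi$, uniformly in $\theta$. The kernels of the $A_\theta$ have constant dimension, so the decay as $t\to\infty$ is uniform too. Since $\int_0^\infty A_\theta^*e^{-tA_\theta A_\theta^*}dt$ is the generalized inverse $A_\theta^+$, it suffices to prove
\begin{equation}\label{res}
2\Re\Tr\big[\dot A\,(A_\theta^+)^{\rm off}\big]=\partial_\theta\ln\Delta(\theta).
\end{equation}

Fix $\theta$, and choose the bases so that their images $u_j\in\ker A_\theta$ and $\sigma_k\in\ker A_\theta^*$ are orthonormal at this value. Elements of these kernels are determined by their restrictions to the complement of the two caps. So there are $u_j^\circ$ and $\sigma_k^\circ$, supported in that complement, whose orthogonal projections onto the kernels are $u_j$ and $\sigma_k$. Put
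\[
v_k=-A_\theta^+\sigma_k^\circ,\qquad\varsigma_j=-(A_\theta^+)^*u_j^\circ,\qquad
\Xi=A_\theta^++\sum_kv_k\langle\cdot,\sigma_k\rangle+\sum_ju_j\langle\cdot,\varsigma_j\rangle .
\]
Over the two caps we have $A_\theta v_k=\sigma_k$ and $A_\theta^*\varsigma_j=u_j$. Hence $A_\theta\Xi\sigma=\sigma$ and $A_\theta^*\Xi^*u=u$ there.

The gauge transformation $e^{-\theta(1-\chi)J}$ commutes with $\dot A$ and is the identity on the inner discs. It turns $A_\theta$, over the two caps, into the direct sum of the operators of $\Cc$ and $\Cc'$. In this gauge, write an off-diagonal block of $\Xi$ on $\Omega\times\Omega$ as
\[
\sigma\mapsto\int k(z,z')\,dz'\wedge\sigma(z').
\]
The two equations for $\Xi$ show that $k$ is holomorphic. By (H), its Laurent series has no negative powers of $z$ or of $z'$. Therefore
\[
\int_\Omega\tr k(z,z)\,dz\wedge\dbar\chi=0
\]
by the theorems of Stokes and Cauchy. Thus $\Tr[\dot A\,\Xi^{\rm off}]=0$, that is,
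\[
\Tr\big[\dot A\,(A_\theta^+)^{\rm off}\big]=-\sum_k\langle v_k,\dot A^*\sigma_k\rangle-\sum_j\langle\dot Au_j,\varsigma_j\rangle .
\]

The $\theta$-derivatives $\dot u_j$ and $\dot\sigma_k$ are supported in the two caps. They satisfy $\dot Au_j=-A_\theta\dot u_j$ and $\dot A^*\sigma_k=-A_\theta^*\dot\sigma_k$. So the right-hand side equals $\sum_k\langle\sigma_k,\dot\sigma_k\rangle+\sum_j\langle\dot u_j,u_j\rangle$. This proves (\ref{res}).
\end{proof}

\subsection{The determinant of a doubled cusp}

Let $\Cc$ be the truncated cusp of a symmetric pair at $P$. Let $\Cf$ be a smooth cap obtained by changing $f$ and $G$ for $y>Y-\frac12$, keeping $[G,\alpha]=0$, so that $f=e^{-y}$ and $G=e^{\alpha y}$ for large $y$. Extend the data of both caps to $y\ge0$ in the same way, with $f=1$ and $G=1$ near $y=0$. Put
\[
I=\int_0^\infty\tr\big[\beta^2-\tfrac1{12}\varphi'^2\big]dy\qquad\text{for the data of }\Cc,
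\]
and let $I_{\rm f}$ be the integral of (\ref{dens}) over $[0,\infty[$ for the data of $\Cf$.

The \emph{mirror image} of such data is defined on $y\le0$ by
\[
f(-y)=f(y),\qquad(f^{1/2}G)(-y)=\big((f^{1/2}G)(y)^*\big)^{-1},
\]
still with $|u|_h=|e^{-\alpha y}Gu|$. In the coordinate $1/z$, with the frame multiplied by $1/z$, the mirror image of $\Cf$ is smooth. That of $\Cc$ has weights $1-a$, and we regard it as a cap of the third kind.

For $\Cc_1,\Cc_2\in\{\Cc,\Cf\}$, let $\Sigma(\Cc_1,\Cc_2)$ be the sphere formed by $\Cc_1$ and the mirror image of $\Cc_2$. Its bundle is $\mathcal O(-1)^N$, which has no cohomology. By (\ref{mode}), the reflection $y\mapsto-y$ turns the operator of $\Sigma(\Cc,\Cf)$ into the adjoint of the operator of $\Sigma(\Cf,\Cc)$, boundary conditions included. These two spheres are therefore isospectral. Two applications of Proposition \ref{exch} give, for any capped surface $X(\Cc)$,
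\begin{equation}\label{double}
X(\Cc)-X(\Cf)\equiv\Sigma(\Cc,\Cf)-\Sigma(\Cf,\Cf)\equiv\tfrac12\big(\Sigma(\Cc,\Cc)-\Sigma(\Cf,\Cf)\big).
\end{equation}

\begin{prop}\label{model}
Let $\zeta_\Sigma$ and $\zeta_{\rm f}$ be the spectral zeta functions of $\Sigma(\Cc,\Cc)$ and $\Sigma(\Cf,\Cf)$. Then $\zeta_\Sigma-2\zeta_P$ extends meromorphically to $\Re s>-1/2$ with no pole at $0$, and
\begin{align}
-\tfrac12(\zeta_\Sigma-2\zeta_P)'(0)&=-I-\Lambda_P(Y)+\tfrac12N_0\ln2,\label{m1}\\
-\tfrac12\zeta_{\rm f}'(0)&=-I_{\rm f}-Nc_*.\label{m2}
\end{align}
\end{prop}

Everything splits according to the weights, so we assume $\alpha=a\cdot\mathrm{Id}$. On $\Sigma(\Cc,\Cc)$ the operators (\ref{mode}) with $\lambda\ne0$ act on the whole line. A unitary gauge transformation makes $b$ Hermitian, and $fb$ is then conjugate to $\beta$. The function $p$ is even and $\ell_a$ is odd. We allow any real $\lambda$ with $|\lambda|\geq\lambda_0>0$, and we let $\zeta_\lambda$ be the zeta function of $A_\lambda^*A_\lambda$.

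\begin{lem}\label{oneD}
For $\Re s\gg0$,
\begin{equation}\label{exp}
\Gamma(s)\zeta_\lambda(s)=|\lambda|^{1-2s}c_0(s)+\operatorname{sgn}(\lambda)|\lambda|^{-2s}c_1(s)+|\lambda|^{-1-2s}c_2(s)+\varrho_\lambda(s),
\end{equation}
where
\begin{gather*}
c_0(s)=\frac{N\Gamma(s-\frac12)}{2\sqrt\pi}\int_\R f^{2s}dy,\qquad
c_1(s)=\frac{\Gamma(s+\frac12)}{2\sqrt\pi}\int_\R f^{2s}d\ell_a,\\
c_2(s)=\frac{s\,\Gamma(s+\frac12)}{\sqrt\pi}\int_\R f^{2s}\tr\Big[\beta^2-\frac{2s+1}{12}\varphi'^2\Big]dy .
\end{gather*}
The function $\varrho_\lambda$ is holomorphic for $\Re s>-1/2$, and it is $O(|\lambda|^{-2-2\Re s})$ there, locally uniformly in $s$. Moreover $\varrho_\lambda(0)=0$.
\end{lem}

\begin{proof}
\textbf{Step 1: the heat kernel.}
The operators $H_+=A_\lambda^*A_\lambda$ and $H_-=A_\lambda A_\lambda^*$ are
\[
H_\pm=-\partial_r^2+\lambda^2p^2+\lambda p(2b\mp q)+b^2\mp\partial_rb .
\]
Put $\delta=\sqrt t\le1$ and $v=\delta\lambda p(r)$. By the Feynman--Kac formula for matrix potentials bounded below \cite{Gu}, $\sqrt{4\pi t}\,e^{-tH_\pm}(r,r)$ is the expectation of the ordered exponential of $-\int_0^1\mathcal V_\tau d\tau$, where
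\[
\mathcal V_\tau=v^2k_\tau^2+\delta vk_\tau(2b\mp q)+\delta^2(b^2\mp\partial_rb),\qquad k_\tau=\frac{p(r+\delta\omega_\tau)}{p(r)}.
\]
The coefficients are evaluated at $r+\delta\omega_\tau$, and $\omega$ is a Brownian bridge on $[0,1]$ with variance $2\tau(1-\tau)$.

Regard $\delta$ and $v$ as independent variables. With $\omega^*=\max|\omega_\tau|$, we have
\[
\mathcal V_\tau\ge\tfrac12v^2e^{-C\omega^*}-C,\qquad|\partial_\delta^j\mathcal V_\tau|\le C_j(1+v^2)e^{C_j\omega^*}.
\]
So the third $\delta$-derivative of the ordered exponential is at most $C_m(1+|v|)^{-m}e^{C_m\omega^*}$ for every $m$. This is integrable, because $\omega^*$ has Gaussian tails. Taylor's formula, with $\mathbb E\int\omega^2=\frac13$ and $\mathbb E(\int\omega)^2=\frac16$, gives
\begin{equation}\label{FK}
\sqrt{4\pi t}\,\tr e^{-tH_\pm}(r,r)=e^{-v^2}(N+\delta P_1^\pm+\delta^2P_2^\pm)+O\big(\delta^3(1+|v|)^{-m}\big)
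\end{equation}
uniformly in $r$ and $\lambda$. Here $P_1^\pm=-v\tr(2b\mp q)$ and
\[
P_2^\pm=\tr\Big[-b^2\pm\partial_rb+\frac{v^2}2(2b\mp q)^2-\frac{v^2}3(2q^2+\partial_rq)+\frac{v^4}3q^2\Big].
\]

\textbf{Step 2: the Mellin transform.}
Nonzero solutions of $A_\lambda u=0$ and of $A_\lambda^*u=0$ grow exponentially in $|y|$ at one end. So $H_\pm$ have no kernel. Since their potentials are at least $\frac12\lambda^2p^2-C$, we get $H_\pm\ge c\lambda^2$. Thus the times $t\ge1$ contribute entire functions of size $O(e^{-c'\lambda^2})$ to the Mellin transform, both for the heat trace and for the three terms of (\ref{FK}). The remainder in (\ref{FK}) contributes at most
\begin{equation}\label{rem}
C|\lambda|^{-2-2\Re s}\int_\R p^{-2-2\Re s}dr .
\end{equation}

The first two terms give $c_0$ and $c_1$, because $q$ is odd and $\tr b=-\frac12\partial_r\ell_a$. With $\nu=s+\frac12$, the third gives $|\lambda|^{-1-2s}$ times
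\[
\frac{\Gamma(\nu)}{2\sqrt\pi}\int p^{-2\nu}\tr\Big[-b^2+\partial_rb+\frac\nu2(2b-q)^2-\frac\nu3(2q^2+\partial_rq)+\frac{\nu(\nu+1)}3q^2\Big]dr .
\]
Integration by parts replaces $\partial_r$ by multiplication by $2\nu q$. The bracket becomes $2s(b^2-\nu q^2/6)$, which gives $c_2$.

\textbf{Step 3: the vanishing of $\varrho_\lambda(0)$.}
Take $\lambda>0$; the other sign is treated in the same way. We have $\partial_\lambda A_\lambda=p=[A_\lambda,y]$. Let $u$ be a unit eigenfunction of $H_+$ in an analytic branch, with eigenvalue $e$, and put $u_-=e^{-1/2}A_\lambda u$. Then
\[
\partial_\lambda e=2\Re\langle[A_\lambda,y]u,A_\lambda u\rangle=2e\big(\langle yu,u\rangle-\langle yu_-,u_-\rangle\big).
\]
Consequently, for $\Re s\gg0$,
\[
\Gamma(s)\zeta_\lambda(s)=2s\int_\lambda^\infty\mathcal M_{\lambda'}(s)\,d\lambda',\qquad
\mathcal M_\lambda(s)=\int_0^\infty\Tr\big[y(e^{-tH_+}-e^{-tH_-})\big]t^{s-1}dt .
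\]

Since $|y|\le Cp$, Step 2 applies to $\mathcal M_\lambda$ with one more factor $p$ in (\ref{rem}). That integral still converges for $\Re s>-1/2$. The leading terms of $H_+$ and $H_-$ cancel. So $\mathcal M_\lambda(s)$ is a combination of $\lambda^{-2s}$ and $\lambda^{-1-2s}$, plus a remainder $\varrho^y_\lambda(s)=O(\lambda^{-2-2\Re s})$ which is holomorphic for $\Re s>-1/2$.

Compare this with (\ref{exp}) as $\lambda\to\infty$. The terms in $\lambda^{1-2s}$ and $\lambda^{-2s}$ must agree, and what is left is
\[
\lambda^{-1-2s}c_2(s)+\varrho_\lambda(s)=2s\int_\lambda^\infty\varrho^y_{\lambda'}(s)\,d\lambda' .
\]
Both sides are holomorphic for $\Re s>-1/2$. Put $s=0$ and use $c_2(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
\textbf{The modes $\lambda\ne0$.}
Sum (\ref{exp}) over $\lambda\in(a+\Z)\setminus\{0\}$ and subtract $2\Gamma(s)\zeta_P(s)$. The result is
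\[
Z_a(2s-1)c_0^Y(s)+\eta_a(2s)c_1^Y(s)+Z_a(2s+1)c_2(s)+\sum_\lambda\varrho_\lambda(s),
\]
where $c_j^Y$ is $c_j$ with the integral restricted to $|y|\le Y$. This is meromorphic for $\Re s>-1/2$. We have $Z_a(-1)=-B_2(a)$ and $Z_a(2s+1)=s^{-1}+O(1)$. Its value at $0$ is therefore
\begin{equation}\label{nonzero}
2NB_2(a)Y+\eta_a(0)\ell_a(Y)+2I .
\end{equation}
Since $1/\Gamma(s)=s+O(s^2)$, this is the contribution of these modes to $(\zeta_\Sigma-2\zeta_P)'(0)$. For $a\ne0$ we have $\eta_a(0)=-2B_1(a)$, and (\ref{m1}) follows.

\textbf{The mode $\lambda=0$.}
If $a=0$, then $\eta_a=0$, and there remains the operator $A_0$ on $|y|\le Y$. It has the Dirichlet condition at $-Y$ and no condition at $Y$. It is unitarily equivalent to $e^{S/2}\partial_re^{-S/2}$, where $S=\ln(fG^*G)$.

For $S=0$ the eigenvalues of $A_0^*A_0$ are proportional to $(j+\frac12)^2$, $j\geq0$, with multiplicity $N$. The determinant is then $2^N$. By the computation (\ref{var}) along the path $\tau S$, its logarithm changes by $-2\cS(0)$. The constant term of a heat trace weighted by $S/2$ receives $\frac14\tr(S/2)$ from a Robin end and $-\frac14\tr(S/2)$ from a Dirichlet end. The two conditions are exchanged between $A_0^*A_0$ and $A_0A_0^*$. So
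\[
\cS(0)=\tfrac14\big(\tr S(Y)-\tr S(-Y)\big)=\tfrac12\ell_0(Y),\qquad\ln\det A_0^*A_0=N\ln2-\ell_0(Y).
\]
Together with (\ref{nonzero}) and $B_1(0)=-\frac12$, this gives (\ref{m1}).

\textbf{The smooth sphere.}
We compare $\Sigma(\Cf,\Cf)$ with the round sphere, for which $f_0=1/\cosh y$ and $|u|^2_h=e^{-y}f_0^{-1}|u|^2$. There $\mathsf k=1$ and $\mathsf F=-\frac12$. The operator $\Box$ consists of $N$ copies of the square of the Dirac operator on positive spinors. Its eigenvalues are $j^2$ with multiplicity $2Nj$, $j\ge1$, so its log-determinant is $-4N\zeta_{\rm R}'(-1)$.

Put $\phi=\ln(f/f_0)$. The computation in Lemma \ref{action}a) gives
\[
\frac12\int\cL=\int_0^\infty\Big(\tr\big(\alpha-\tfrac12+\beta\big)^2-\frac N{12}\big(\phi'^2+2\phi f_0^2\big)\Big)dy .
\]
We have $1+\varphi'=\phi'+1-\tanh y$ and $\phi(0)=0$. An integration by parts turns the right-hand side into
\[
I_{\rm f}+\frac N{12}\int_0^\infty(1-\tanh y)^2dy=I_{\rm f}+\frac N{12}(2\ln2-1).
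\]
Now (\ref{BGS}) gives (\ref{m2}).
\end{proof}

\subsection{End of the proof}

By Proposition \ref{negl} and Lemma \ref{action}b), we may assume that $(g,h)$ is symmetric. Two choices of $(g_0,h_0)$ differ on a compact subset of $M$. By (\ref{BGS}), applied after smoothing $(g,h)$ close to $D$, passing from one to the other changes both sides of (\ref{eqA}) equally. So we may also assume that $(g_0,h_0)$ is standard on each $U_P$.

Let $(g_{\rm f},h_{\rm f})$ be the smooth pair obtained by replacing every cusp by its cap $\Cf$. Apply (\ref{double}) and Proposition \ref{model} to one cusp after another. We find that $\zeta_Y-\zeta_D$ extends meromorphically to $\Re s>-1/2$ with no pole at $0$, and that
\[
2\ln\frac{\nrm^{\rm red}_{Q,Y}}{\nrm_Q(g_{\rm f},h_{\rm f})}
=\sum_P\Big(I_{\rm f}-I+Nc_*+\frac{N_0}2\ln2-\Lambda_P(Y)\Big).
\]
The extended data of $\Cc$ and $\Cf$ agree on $[0,Y-1]$, and $\Lambda_P(0)=\varphi(0)=0$. Lemma \ref{action}a), (\ref{dens}) and (\ref{BGS}) therefore give
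\[
2\ln\frac{\nrm_Q(g_{\rm f},h_{\rm f})}{\nrm_Q(g_0,h_0)}=-\int_{\Mb}\cL(g_0,h_0;g_{\rm f},h_{\rm f})=-\cA(g,h)+\sum_P(I-I_{\rm f}).
\]
By Proposition \ref{krein}, $\zeta-\zeta_Y$ is holomorphic for $\Re s>-1/2$, and
\[
2\ln\big(\nrm_Q^{\rm red}/\nrm_{Q,Y}^{\rm red}\big)=-\sum_PN_0\ln2 .
\]
The sum of the three identities is (\ref{eqA}). The last assertions of Theorem \ref{A} follow from the definitions. \qed

\section{The anomaly formula and the cusp terms: proofs of Theorems \ref{B} and \ref{Cthm}}

\begin{proof}[Proof of Theorem \ref{B}]
The normal forms are those of Lemma \ref{action}b). The integrand is bounded and the volume is finite, so the integral converges absolutely. Subtract the identities (\ref{eqA}) for the two pairs and use Lemma \ref{action}b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
a) By (\ref{reg}), locally uniformly in $s$,
\[
f^{2s}=\rho^{2s}y^{-2s}\big(1+2sw/y+s\,O(y^{-1-\delta})\big).
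\]
So $\int_Y^\infty f^{2s}dy$ is regular at $0$, with value $w-Y$. The first term of (\ref{zP}) thus contributes $N_aB_2(a)(Y-w)$ to $-\zeta_P'(0)$.

The second term vanishes for $a\in\{0,\frac12\}$, because $\eta_a=0$. For the other weights, we integrate the error term of $\ell_a$ by parts. This gives a continuation to a half-plane containing $0$, with
\[
\int_Y^\infty f^{2s}d\ell_a=-\frac{\kappa_a\rho^{2s}}s+\ell_a^\infty-\ell_a(Y)+O(s).
\]
We have
\[
\frac{\Gamma(s+\frac12)}{\sqrt\pi\,\Gamma(s+1)}=1-2s\ln2+O(s^2),\qquad
\eta_a(0)=-2B_1(a),\qquad\eta_a'(0)=\ln\frac{\Gamma(a)}{\Gamma(1-a)},
\]
the last by Lerch's formula. The second term of (\ref{zP}) is therefore regular at $0$, and its contribution to $-\zeta_P'(0)$ is
\[
B_1(a)\big(\ell_a^\infty-\ell_a(Y)-2\kappa_a\ln\tfrac\rho2\big)+\kappa_a\ln\frac{\Gamma(a)}{\Gamma(1-a)} .
\]
Adding these contributions to (\ref{eqA}) gives (\ref{eqC}).

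b) Let $D$ be one point, and take a line bundle with $\alpha=a$, $\epsilon=\psi=0$, $f=1/y$ and $G=y^{1/2}e^{\ell/2}$, where
\[
\ell(y)=\sum_{k\ge1}2^{-k}\sin(k^{-1}\ln y).
\]
Since $\ell$ is a symbol, the pair is admissible. We have $\ell_a=\ell$ and
\[
\int_Y^\infty f^{2s}d\ell=\sum_{k\ge1}\frac{2^{-k}}{2k}\Big(\frac{Y^{-2s+i/k}}{2s-i/k}+\frac{Y^{-2s-i/k}}{2s+i/k}\Big).
\]
The first term of (\ref{zP}) is meromorphic on $\C$, and $\eta_a(0)\ne0$. Hence $\zeta_D$ has poles at $\pm i/2k$ for all large $k$. By Theorem \ref{A}, so does $\zeta$.
\end{proof}

\appendix
\section{The normal form at a cusp}\label{app}

That a curvature bound yields a parabolic extension is classical; see Simpson \cite{Si} and Biquard \cite{Bi}. Here we prove the precise form (\ref{nf}). For a diagonal matrix $\alpha$ with entries in $[0,1[$, put $\partial_\alpha=\partial_x+i\ad\alpha$.

\begin{lem}\label{avg}
Let $X(x,y)$ be a matrix function such that $(y\partial_y)^j(y\partial_\alpha)^kX$ is bounded for all $j,k$. Then $X$ is the sum of a symbol commuting with $\alpha$ and a negligible function.
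\end{lem}

\begin{proof}
On the circle, $-i\partial_\alpha$ has the eigenvalues $l+a-a'$, where $l\in\Z$ and $a,a'$ are weights. They vanish only when $l=0$ and $a=a'$. The projection of $X$ onto the kernel is the symbol. On the complement $\partial_\alpha$ has a bounded inverse, so the rest is negligible.
\end{proof}

\begin{prop}
Every admissible pair has a normal form (\ref{nf}) at each cusp.
\end{prop}

\begin{proof}
For $g$, apply Lemma \ref{avg} to the conformal factor.

\textbf{A unitary frame.}
Choose a unitary frame which is parallel in the $y$-direction, and write $\nabla_x=\partial_x+\mathsf a$. The curvature $\mathsf R=\partial_y\mathsf a$ satisfies $\partial_y^j\nabla_x^k\mathsf R=O(y^{-2-j-k})$. By induction on $k$, each $\partial_x^k\mathsf a$ converges uniformly as $y\to\infty$. A unitary gauge transformation depending only on $x$ makes the limit equal to $i\alpha$, with $\alpha$ as above. Then
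\[
\mathsf a=i\alpha+\mathsf a_1,\qquad\mathsf a_1=-\int_y^\infty\mathsf R\,dy .
\]
On endomorphisms we have $\partial_\alpha=\nabla_x-\ad\mathsf a_1$. A second induction on $k$ gives $\partial_y^j\partial_\alpha^k\mathsf a_1=O(y^{-1-j-k})$.

Apply Lemma \ref{avg} to $y\mathsf a_1$. The equation for holomorphic sections becomes
\[
(\partial_y-i\partial_x+\alpha+\beta_0+\varepsilon)u=0,
\]
where $y\beta_0$ is a symbol commuting with $\alpha$, and $\varepsilon$ is negligible.

\textbf{A holomorphic frame.}
Let $G$ be an invertible solution of $G'=-\beta_0G$ commuting with $\alpha$. The columns of $(1+\psi)e^{-\alpha y}G$ are holomorphic if and only if
\begin{equation}\label{psi}
(\partial_y-i\partial_\alpha+\ad\beta_0)\psi=-\varepsilon(1+\psi).
\end{equation}
On the eigenspace $-i\partial_\alpha=\lambda$, the left-hand side is an ordinary differential operator. Its propagator from $y'$ to $y$ is bounded by $e^{-\lambda(y-y')}\max(y/y',y'/y)^C$. We invert it on $y\ge y_0$ by integrating from $y_0$ if $\lambda>0$, and from $\infty$ if $\lambda\le0$.

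Let $\|\psi\|_m=\sum_l\sup_{y\ge y_0}y^m|\psi_l(y)|$, where $\psi_l$ are the Fourier coefficients. For $m>C$, the inverse is bounded from $\nrm_{m+1}$ to $\nrm_m$, uniformly in $y_0\ge1$. Also $\|\varepsilon\psi\|_{m+1}\le\|\varepsilon\|_1\|\psi\|_m$, and $\|\varepsilon\|_1\to0$ as $y_0\to\infty$. So (\ref{psi}) is solved by a contraction argument, for one fixed $m$ and large $y_0$.

The right-hand side of (\ref{psi}) then has finite norm $\nrm_{m'}$ for every $m'$, and hence so does $\psi$. Elliptic estimates on unit discs show that $\psi$ is negligible. For large $y$, the columns above form the required frame.
\end{proof}

\end{document}
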